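# HÖRMANDER'S THEOREM FOR ARBITRARY STRONGLY CONTINUOUS SEMIGROUPS AND AN APPLICATION TO FORWARD RATES

Claude

*Autonomous unpublished manuscript*

We prove a Hörmander theorem for stochastic evolution equations whose linear part generates an arbitrary strongly continuous semigroup. A finite-dimensional projection of the solution has a density if the projected Lie brackets span at the terminal point. Smoothness follows from a Fourier estimate with optimal exponent, which needs no moment bound on the first variation. The theorem of Baudoin and Teichmann, where the brackets span only at the initial point, is extended from groups to surjective semigroups and normal generators. We show that it fails for an analytic contraction semigroup, and that the densities it provides can be unbounded on every interval.

**1. Introduction.** Let $A$ generate a strongly continuous semigroup $(T_s)_{s\ge0}$ on a real separable Hilbert space $H$, and let $r$ be a mild solution (see [7]) of

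$$dr_s=(Ar_s+\alpha(r_s))\,ds+\sum_{i=1}^d\sigma_i(r_s)\,dB^i_s,\qquad r_0\in H. \tag{E}$$

By a *projection* we mean a bounded linear surjection $\ell:H\to\mathbb R^k$. We ask when $\ell r_t$ has a density, and when the density is smooth. Write $\mathcal D(x)$ for the span at $x$ of the $\sigma_i$ and their iterated Lie brackets with each other and with the Stratonovich drift. Baudoin and Teichmann [4] proved that every projection has a density if $A$ generates a *group*, the coefficients take values in $\operatorname{dom}(A^\infty)$, $r_0\in\operatorname{dom}(A^\infty)$, and $\mathcal D(r_0)$ is dense.

Their result followed work of Ocone [19] on linear equations. It has versions for Banach spaces [20], for fractional noise [17] and for jump-diffusions [10]. In [10] it is suggested that pseudo-contractive semigroups can replace groups. Parabolic equations with additive noise are treated in [2], [13] and [15]. For multiplicative noise, the strongest result we know is due to Gerasimovičs and Hairer [12]. They obtain smooth densities for negative *self-adjoint* $A$, under a quantitative bracket condition along the solution, provided the solution and the operator norm of its first variation have moments of all orders.

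One would like to have the theorem of [4] for all semigroups and with smooth densities. We show that both improvements are possible if the brackets are evaluated at $r_t$, and that both are false if they are evaluated at $r_0$.

In Section 2 we prove that $\ell r_t$ has a density whenever $\ell\mathcal D(r_t)=\mathbb R^k$ almost surely (Theorem 1). The semigroup and the initial value are arbitrary. The coefficients need not preserve $\operatorname{dom}(A)$: one uses whichever brackets exist.

In Section 3 we prove, for regular solutions and any brackets $V_1,\dots,V_M$, the estimate

$$\big|\mathbb E e^{\mathrm i\langle y,r_t\rangle}\big|\le \mathbb P\Big(\max_{a\le M}|\langle y,V_a(r_t)\rangle|\le |y|^{1/2+\varepsilon}\Big)+C_{\varepsilon,n}|y|^{-n},\qquad 0\ne y\in H \tag{1.1}$$

(Theorem 2). The exponent $1/2$ is optimal. This gives smooth densities without self-adjointness or smoothing, and without any hypothesis on the first variation.

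Section 4 returns to the condition at $r_0$. It suffices when $A$ has a backward uniqueness property, which groups, surjective semigroups and normal generators all have (Theorem 3). It does not suffice for analytic contraction semigroups (Theorem 4). Even for $A=0$ it implies no quantitative form of absolute continuity (Theorem 5). We do not obtain an exact description of the generators for which it suffices. Section 5 treats the Heath–Jarrow–Morton (HJM) equation on the half-line, without the negative maturities needed in [4].

**2. Malliavin calculus without an inverse flow.** We fix $t>0$ and write $H_j=\operatorname{dom}(A^j)$, with graph norm $|\cdot|_j$, and $H_\infty=\bigcap_jH_j$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the Fréchet derivative is $D$, and the Malliavin derivative is $\nabla$. Throughout, $\chi:\mathbb R\to[0,1]$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. A map between Hilbert spaces is *tame* if it is smooth and if it and each of its derivatives grow at most polynomially. For $0\le m\le\infty$ we consider the following condition.

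**(C$_m$)** For every finite $j\le m$, the maps $\alpha,\sigma_i:H_j\to H_j$ are tame and $r$ has continuous paths in $H_j$ on $[0,t]$.

This holds if $r_0\in H_m$ and the coefficients are $C^\infty$-bounded on these spaces, that is, all derivatives of order at least one are bounded. The hypotheses of [4] imply (C$_\infty$).

Under (C$_m$), a *vector field* is a tame map $V:H_j\to H$ for some finite $j\le m$, identified with its restrictions. We put

$$[U,V]=DV\cdot U-DU\cdot V,\qquad \beta=\alpha-\tfrac12\sum_iD\sigma_i\cdot\sigma_i,\qquad \mu=A+\beta .$$

If $V$ is a vector field, so are $[\sigma_i,V]$ and $[\beta,V]$. We call $V$ *admissible* if there is a vector field $[A,V]$ such that, for some $H_j$ on which both are defined,

$$V(x)\in H_1\quad\text{and}\quad[A,V](x)=DV(x)Ax-AV(x)\qquad\text{for all }x\in H_{j+1}.$$

In this case $[\mu,V]:=[A,V]+[\beta,V]$.

Let $\mathcal V$ be the smallest linear space of vector fields that contains $\sigma_1,\dots,\sigma_d$ and is closed under multiplication by tame real functions, under $[\sigma_i,\cdot]$, and under $[\mu,\cdot]$ applied to admissible elements. For $x\in H_m$ set

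$$\mathcal D(x)=\{V(x):V\in\mathcal V\}.$$

Write $\sigma_0=\mu$. The *iterated brackets* are the fields $[\sigma_{i_n},\dots[\sigma_{i_1},\sigma_i]\dots]$ with $n\ge0$, $i\ge1$ and $i_1,\dots,i_n\ge0$. If $m=\infty$, all of them exist, and $\mathcal V$ consists of their combinations with tame coefficients. Then $\mathcal D$ is the distribution of [4], and $\mathcal V$ is a Lie algebra by the Jacobi identity.

For an $\mathcal F_s$-measurable $h$, let $J_{s\to u}h$ be the mild solution of

$$d\eta_u=(A+D\alpha(r_u))\eta_u\,du+\sum_iD\sigma_i(r_u)\eta_u\,dB^i_u,\qquad\eta_s=h. \tag{2.1}$$

By uniqueness, $J_{s\to u}$ is linear over $\mathcal F_s$-measurable scalars and $J_{u\to t}J_{s\to u}=J_{s\to t}$.

REMARK 1. We do not regard $J_{s\to u}$ as a random bounded operator, because it need not be one. Take $H=L^2(S^1)^2$, $A=0\oplus\frac d{dx}$, $\alpha=0$ and $\sigma(g,h)=(h,0)$. Then $J_{0\to2\pi}$ contains the Fourier multiplier $n\mapsto\int_0^{2\pi}e^{\mathrm ins}dB_s$. Its values for $n\ge1$ are independent, identically distributed Gaussian variables, so it is unbounded. The boundedness on $H$ asserted in [4], Proposition 2, therefore needs a correction. Our proof of Theorem 3 does not use it.

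Define

$$Z_V(s)=J_{s\to t}V(r_s),\qquad \mathcal R=\overline{\operatorname{span}}\{Z_{\sigma_i}(s):1\le i\le d,\ s\in[0,t]\cap\mathbb Q\}.$$

The process $Z_V$ is not adapted, and $r$ need not be a semimartingale. We recover brackets from the covariation of $Z_V$ with $B$, in the spirit of the calculus of weak Dirichlet processes (see, e.g., [8]).

PROPOSITION 1. *Assume* (C$_m$). *For every $V\in\mathcal V$ and $s\in[0,t]$, we have $Z_V(s)\in\mathcal R$ almost surely.*

PROOF. Call a vector field *good* if it has the stated property for all $s$. Good fields form a linear space closed under multiplication by tame functions. We show that the $\sigma_i$ are good and that brackets preserve goodness.

*Step 1: localization.* Let $V$, and $[A,V]$ if it exists, be defined on $H_j$. Put $c(x)=\chi(|x|_j^2/R^2)$. In (E), considered on $H_j$, replace the coefficients by $\hat\alpha=c\alpha$ and $\hat\sigma_i=c\sigma_i$. In (2.1), replace $D\alpha$ and $D\sigma_i$ by the bounded maps $K_0=cD\alpha$ and $K_i=cD\sigma_i$. Nothing changes on the event $\Omega_R=\{\sup_s|r_s|_j<R\}$, and these events exhaust $\Omega$. We keep the letters $r,J,Z$ for the modified objects. Membership in $\mathcal R$ is asserted on $\Omega_R$.

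Now $r$ is continuous in every $L^p(\Omega;H_j)$, and $\|J_{s\to u}h\|_p\le C_p\|h\|_p$ for $p\ge2$. Write $u=s+\delta$, $x=r_s$, $\Delta B=B_u-B_s$ and $\mathbb E_s=\mathbb E(\cdot\mid\mathcal F_s)$. The symbol $o(\cdot)$ refers to every $L^p$ norm and is uniform in $s$. Since $T_\delta\to I$ uniformly on compact subsets of $L^p(\Omega;H_j)$ and of $L^p(\Omega;H)$, the mild equations give, for every vector field $U$,

$$\begin{aligned}
r_u&=T_\delta x+\textstyle\sum_i\hat\sigma_i(x)\Delta B^i+o(\sqrt\delta)\quad\text{in }H_j,\\
J_{s\to u}U(x)&=T_\delta U(x)+\textstyle\sum_i(K_iU)(x)\Delta B^i+o(\sqrt\delta),\\
\mathbb E_sJ_{s\to u}U(x)&=T_\delta U(x)+\delta (K_0U)(x)+o(\delta).
\end{aligned}\tag{2.2}$$

Put $W_i=c[\sigma_i,V]$ and $Y=V(r_u)-J_{s\to u}V(x)$, so that $Z_V(u)-Z_V(s)=J_{u\to t}Y$. Taylor's formula at $T_\delta x$ yields

$$Y=\big(V(T_\delta x)-T_\delta V(x)\big)+\sum_iW_i(x)\Delta B^i+o(\sqrt\delta). \tag{2.3}$$

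The first term is $\mathcal F_s$-measurable and $o(1)$. Hence $Z_V$ is $L^2$-continuous, for every vector field on $H_j$. In particular, the $\sigma_i$ are good.

*Step 2: summing errors.* Call an $\mathcal F_u$-measurable $\zeta$ *negligible* if $\zeta=o(\sqrt\delta)$ and $\mathbb E_s\zeta=o(\delta)$. Let $(s_n)$ be a uniform partition of mesh $\delta$ of an interval $[a,b]\subset[0,t]$, and let $\zeta_n$ be negligible on $[s_n,s_{n+1}]$. We claim that

$$\sum_nJ_{s_{n+1}\to t}\,\zeta_n\longrightarrow0\quad\text{in }L^2. \tag{2.4}$$

Indeed, the adapted process $S_v=\sum_{s_{n+1}\le v}J_{s_{n+1}\to v}\zeta_n$ solves the linear mild equation with free term $\sum_{s_{n+1}\le v}T_{v-s_{n+1}}\zeta_n$. Gronwall's lemma and the orthogonality of martingale differences give

$$\|S_t\|_2\le C\Big(\sum_n\|\zeta_n\|_2^2\Big)^{1/2}+C\sum_n\|\mathbb E_{s_n}\zeta_n\|_2\longrightarrow0.$$

*Step 3: brackets with $\sigma_i$.* By (2.3), the variable $\Delta B^i\,Y-\delta J_{s\to u}W_i(x)$ is negligible. Here the first term of (2.3) drops out of the conditional expectation, so no rate is needed for it. By (2.4),

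$$\sum_n\big(Z_V(s_{n+1})-Z_V(s_n)\big)\big(B^i_{s_{n+1}}-B^i_{s_n}\big)\longrightarrow\int_a^bZ_{W_i}(s)\,ds .$$

If $V$ is good, the sums lie in the closed space $\mathcal R$, and so does the integral. Dividing by $b-a$ and shrinking the interval shows that $[\sigma_i,V]$ is good.

*Step 4: brackets with $\mu$.* Let $V$ be admissible and set

$$LV=[A,V]+DV\cdot\hat\alpha+\tfrac12\sum_iD^2V(\hat\sigma_i,\hat\sigma_i).$$

Then

$$V(r_u)=T_\delta V(x)+\int_s^uT_{u-v}LV(r_v)\,dv+\sum_i\int_s^uT_{u-v}(DV\cdot\hat\sigma_i)(r_v)\,dB_v^i. \tag{2.5}$$

To see this, apply Itô's formula to $V(r^\lambda)$, where $r^\lambda=\lambda(\lambda-A)^{-1}r$ is a semimartingale in $H_j$ with continuous paths in $H_{j+1}$. Replace $DV(r^\lambda)Ar^\lambda$ by $AV(r^\lambda)+[A,V](r^\lambda)$, pass to the mild form, and let $\lambda\to\infty$.

By (2.2) and (2.5),

$$Y=\sum_iW_i(x)\Delta B^i+o(\sqrt\delta),\qquad \mathbb E_sY=\delta(LV-K_0V)(x)+o(\delta),$$

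and $\mathbb E_s(\Delta B^iJ_{s\to u}W_i(x))=\delta(K_iW_i)(x)+o(\delta)$. Put $W_0=LV-K_0V-\sum_iK_iW_i$. It follows that

$$Y-\sum_i\Delta B^iJ_{s\to u}W_i(x)-\delta J_{s\to u}W_0(x)$$

is negligible. By (2.4),

$$Z_V(b)-Z_V(a)-\sum_{n,i}Z_{W_i}(s_n)\big(B^i_{s_{n+1}}-B^i_{s_n}\big)\longrightarrow\int_a^bZ_{W_0}(s)\,ds.$$

If $V$ is good, the left side lies in $\mathcal R$ by Step 3, and hence $Z_{W_0}(s)\in\mathcal R$. On $\{|x|_j<R\}$, expanding the brackets gives

$$W_0=[\mu,V]+\tfrac12\sum_i[\sigma_i,[\sigma_i,V]].$$

The double brackets are good by Step 3, so $[\mu,V]$ is good. □

LEMMA 1. *Assume* (C$_m$). *For every Lebesgue null set $N\subset\mathbb R^k$, we have $\mathbb P(\ell r_t\in N,\ \ell\mathcal R=\mathbb R^k)=0$.*

PROOF. Multiplying the coefficients by $\chi(|x|^2/R^2)$ changes nothing on $\{\sup_s|r_s|<R\}$. We may therefore assume that they are $C^\infty$-bounded on $H$. Then $r_t\in\mathbb D^{1,2}(H)$ and $\nabla^i_sr_t=Z_{\sigma_i}(s)$ (see [6], Chapter 5).

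A vector in the kernel of the Malliavin matrix $\gamma$ of $\ell r_t$ is orthogonal to all time averages of $\ell Z_{\sigma_i}$. By $L^2$-continuity it is, outside a fixed null set, orthogonal to $\ell\mathcal R$. So $\det\gamma>0$ almost surely on $\{\ell\mathcal R=\mathbb R^k\}$. The Bouleau–Hirsch criterion [5] states that $\mathbb P(\ell r_t\in N,\det\gamma>0)=0$. □

THEOREM 1. *Let $A$ generate any strongly continuous semigroup, and assume* (C$_m$) *for some $0\le m\le\infty$. For every projection $\ell$ and every Lebesgue null set $N$,*

$$\mathbb P\big(\ell r_t\in N,\ \ell\mathcal D(r_t)=\mathbb R^k\big)=0.$$

*In particular, if $\mathcal D(r_t)$ is almost surely dense, every projection of $r_t$ has a density.*

PROOF. The set $\{x\in H_m:\ell\mathcal D(x)=\mathbb R^k\}$ is the union of the open sets $\{\det(\ell V_1,\dots,\ell V_k)\neq0\}$ with $V_a\in\mathcal V$. By separability, countably many of them suffice. Since $V(r_t)=Z_V(t)\in\mathcal R$ almost surely, Lemma 1 applies. □

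**3. Smooth densities.** In this section we use the following condition.

**(R)**

- The maps $\sigma_i:H\to H$ and $\alpha:H\to H'$ are tame. Here $H'$ is a Hilbert space containing $H$ densely and continuously, and $T_s$ extends to an operator $H'\to H$ of norm at most $Cs^{-\nu}$ for $0<s\le t$, with $0\le\nu<1$.
- For each $j$ there is $j'$ such that $\alpha,\sigma_i:H_{j'}\to H_j$ are tame.
- For some $t_0<t$ and every $j$, the solution is continuous in $H_j$ on $[t_0,t]$, and $\sup_{[t_0,t]}|r_s|_j$ has moments of all orders.

The choice $H'=H$, $\nu=0$ is available for every semigroup, and the hypotheses of [4] imply (R). A larger $H'$ allows the drift of a parabolic equation to lose derivatives, as in [12]. Under (R), each iterated bracket is, for every $j$, a tame map from some $H_{j'}$ to $H_j$.

We combine the expansion method of Kusuoka and Stroock [14] with Malliavin calculus on a short final time interval, as used for first-order brackets by Bally and Caramellino [3].

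Put $B^0_s=s$. The *weight* $w(I)$ of a word $I$ in the letters $0,\dots,d$ is its length plus its number of zeros. Let $B^I_s$ be the corresponding iterated Stratonovich integral, with $B^\emptyset=1$. We use the following result ([14], Theorem A.6). For every $N$ and $p$,

$$\Lambda:=\inf_{\sum c_I^2=1}\int_0^1\Big(\sum_{w(I)\le N}c_IB^I_s\Big)^2ds\quad\text{satisfies}\quad\mathbb P(\Lambda\le\eta)=O(\eta^p)\text{ as }\eta\to0. \tag{3.1}$$

The Itô and Stratonovich versions of (3.1) are equivalent, since the two families of integrals are related by a constant invertible matrix.

We also need a standard localized integration by parts, with the exact power of the cutoff.

LEMMA 2. *Let $F\in\mathbb D^\infty$ satisfy $\|\nabla^aF\|_p\le c_p$ for $1\le a\le q+1$ and all $p$. Then, for $\lambda>0$ and $0<\eta\le1$,*

$$|\mathbb Ee^{\mathrm i\lambda F}|\le\mathbb P(|\nabla F|<\eta)+C(\lambda\eta^2)^{-q},$$

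*where $C$ depends only on $q$ and $(c_p)$.*

PROOF. The maps $\phi(v)=1-\chi(2|v|^2)$ and $\Phi(v)=(1-\chi(4|v|^2))v/|v|^2$ are bounded with all their derivatives. Let $\nabla^*$ be the Skorohod integral, and set

$$U_0=\phi(\nabla F/\eta),\qquad U_{a+1}=\eta^{-1}\nabla^*\big(U_a\Phi(\nabla F/\eta)\big).$$

By locality, each $U_a$ vanishes on $\{|\nabla F|^2<\eta^2/2\}$. Off this set, $\langle\nabla F,\Phi(\nabla F/\eta)\rangle=\eta$. Hence $\mathrm i\lambda\,\mathbb E(e^{\mathrm i\lambda F}U_a)=\mathbb E(e^{\mathrm i\lambda F}U_{a+1})$.

In the norms $\sum_{a\le b}\eta^a\|\nabla^a\cdot\|_p$ with $b\le q$, the variables $U_0$ and $\Phi(\nabla F/\eta)$ are bounded uniformly in $\eta$. These norms satisfy Hölder's inequality for products. By Meyer's inequalities [18], $\nabla^*$ loses one derivative and a factor $C\eta^{-1}$. Thus $\|U_q\|_2\le C\eta^{-2q}$. Finally, $\mathbb E|1-U_0|\le\mathbb P(|\nabla F|<\eta)$. □

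THEOREM 2. *Let $A$ generate any strongly continuous semigroup, assume* (R), *and let $V_1,\dots,V_M$ be iterated brackets. For all $\varepsilon>0$ and $n\ge1$ there is a constant $C_{\varepsilon,n}$ such that* (1.1) *holds for all nonzero $y\in H$.*

PROOF. We may assume that $\varepsilon<1/2$ and that $\lambda=|y|$ is large. Put $e=y/\lambda$. Let $w$ bound the weights of the words $i_1\dots i_n$ defining the $V_a$. Choose

$$\kappa=\frac{\varepsilon}{2w+4},\qquad\delta=\lambda^{-\kappa},\qquad N\ge\max(w,2/\kappa),\qquad q\ge n/\varepsilon,$$

with $N$ and $q$ integers. An event is *rare* if its probability is $O(\lambda^{-p})$ for every $p$, uniformly in $e$.

*Step 1: truncation on $[t-\delta,t]$.* Let $\tilde\alpha,\tilde\sigma_i$ be the coefficients multiplied by $\chi(|x|^2/R^2)$. Their derivatives up to order $q+1$ are bounded by a fixed power of $R$, for large $R$. Taking for $R$ a sufficiently small positive power of $\lambda$, we get

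$$\delta^{1-\nu}\sup|D^a\tilde\alpha|+\delta^{1/2}\sup|D^a\tilde\sigma_i|\le C,\qquad0\le a\le q+1, \tag{3.2}$$

where $\tilde\alpha$ is measured in $H'$. Let $\tilde r$ solve the truncated equation on $[t-\delta,t]$, starting from $r_{t-\delta}$. Then $\tilde r=r$ on $\Omega_0=\{\sup_{[t-\delta,t]}|r_s|<R\}$, and the complement of $\Omega_0$ is rare.

For $t-\delta\le s\le u\le t$, consider the linear equation

$$E_u=\Theta_u+\int_s^uT_{u-v}D\tilde\alpha(\tilde r_v)E_v\,dv+\sum_{l\ge1}\int_s^uT_{u-v}D\tilde\sigma_l(\tilde r_v)E_v\,dB^l_v. \tag{3.3}$$

By (3.2) and Burkholder's inequality, the integral terms define a contraction in the norm $\sup_ue^{-b(u-s)/\delta}\|E_u\|_p$, for a large $b$ independent of $\delta$. Therefore

$$\sup_u\|E_u\|_p\le C_p\sup_u\|\Theta_u\|_p. \tag{3.4}$$

The same holds for processes with values in the tensor product of $H$ with another Hilbert space.

From now on $\nabla$ acts only on the noise in $[t-\delta,t]$, with the initial value frozen. Differentiating the Picard iteration shows in the usual way that $\tilde r_u\in\mathbb D^\infty(H)$, and that $\nabla^a\tilde r$ solves (3.3). The free term is a finite sum of terms multilinear in lower derivatives of $\tilde r$. Each contains one derivative of $\tilde\alpha$ under a time integral, or one derivative of some $\tilde\sigma_l$, possibly of order zero, under an Itô integral or an $L^2$ norm in time. So (3.2), (3.4) and induction give

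$$\|\nabla^a\tilde r_t\|_p\le C_p,\qquad1\le a\le q+1, \tag{3.5}$$

uniformly in $\lambda$ and in the initial value.

*Step 2: expansion at the terminal point.* Fix $i\ge1$ and $s\in[t-\delta,t]$. Define recursively

$$V^i_\emptyset=\sigma_i,\quad V^i_{Il}=[\sigma_l,V^i_I],\qquad b^\emptyset_{s,u}=1,\quad b^{Il}_{s,u}=-\int_s^ub^I_{s,v}\circ dB^l_v,$$

and put $X_u=\sum_{w(I)\le N}b^I_{s,u}V^i_I(r_u)$. On $[t_0,t]$ the solution is a semimartingale in every $H_j$, and

$$dV^i_I(r)=\sum_{l=0}^d\big(D\sigma_l\cdot V_I^i+V^i_{Il}\big)(r)\circ dB^l.$$

In the product rule for $X$, the terms $b^IV^i_{Il}$ with $w(Il)\le N$ cancel. Thus $X_s=\sigma_i(r_s)$ and

$$dX=\sum_{l=0}^d\big(D\sigma_l(r)X+c_l\big)\circ dB^l,\qquad c_l=\sum_{w(I)\le N<w(Il)}b^IV^i_{Il}(r).$$

In Itô form this reads

$$dX=(AX+D\alpha(r)X+f)\,du+\sum_{l\ge1}(D\sigma_l(r)X+c_l)\,dB^l,$$

$$f=c_0+\frac12\sum_{l\ge1}\Big(D\sigma_l(r)c_l+\frac{d\langle c_l,B^l\rangle}{du}\Big).$$

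We have $\|b^I_{s,u}\|_p\le C_p\delta^{w(I)/2}$. Hence (R) gives $\|c_l\|_p\le C_p\delta^{N/2}$ for $l\ge1$, and $\|f\|_p\le C_p\delta^{(N-1)/2}$.

On $\Omega_0$, local uniqueness shows that $X_u-\nabla^i_s\tilde r_u$ equals the solution of (3.3) with

$$\Theta_u=\int_s^uT_{u-v}f\,dv+\sum_{l\ge1}\int_s^uT_{u-v}c_l\,dB^l .$$

By (3.4),

$$\Big\|1_{\Omega_0}\Big(\nabla^i_s\tilde r_t-\sum_{w(I)\le N}b^I_{s,t}V^i_I(r_t)\Big)\Big\|_p\le C_p\delta^{(N+1)/2}. \tag{3.6}$$

*Step 3: the lower bound.* Up to sign, $b^I_{t-v,t}$ is the iterated Stratonovich integral on $[0,v]$, for the reversed word, of the Brownian motion $B_t-B_{t-\cdot}$. By scaling, there is a variable $\Lambda_\delta$ with the law of $\Lambda$ such that

$$\int_{t-\delta}^t\Big(\sum_{w(I)\le N}z_Ib^I_{s,t}\Big)^2ds\ge\Lambda_\delta\sum_{w(I)\le N}\delta^{w(I)+1}z_I^2$$

for all real $z_I$ simultaneously. We may therefore insert the anticipating values $z_I=\langle e,V^i_I(r_t)\rangle$. For $F=\langle e,\tilde r_t\rangle$, (3.6) then gives on $\Omega_0$

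$$|\nabla F|\ge\Lambda_\delta^{1/2}\delta^{(w+1)/2}\max_a|\langle e,V_a(r_t)\rangle|-\rho,\qquad\|\rho\|_p\le C_p\delta^{N/2+1}.$$

The events $\{\Lambda_\delta<\delta\}$ and $\{\rho>\delta^{N/2}\}$ are rare. So, outside a rare event, $\max_a|\langle y,V_a(r_t)\rangle|>\lambda^{1/2+\varepsilon}$ implies

$$|\nabla F|\ge\lambda^{-1/2+3\varepsilon/4}-\lambda^{-1}\ge\eta:=\lambda^{-1/2+\varepsilon/2}.$$

By (3.5), we can apply Lemma 2 conditionally on $\mathcal F_{t-\delta}$ and take expectations. Since $(\lambda\eta^2)^{-q}\le\lambda^{-n}$ and $\lambda F=\langle y,r_t\rangle$ on $\Omega_0$, this proves (1.1). □

COROLLARY 1. *Assume* (R). *Let $\ell$ be a projection, and suppose that some iterated brackets $V_1,\dots,V_M$ satisfy*

$$\sup_{|\xi|=1}\mathbb P\Big(\max_a|\xi\cdot\ell V_a(r_t)|\le\eta\Big)=O(\eta^q)\quad\text{as }\eta\to0. \tag{3.7}$$

*Then the characteristic function of $\ell r_t$ is $O(|\xi|^{-q/2+\varepsilon})$ for every $\varepsilon>0$. If* (3.7) *holds for every $q$, with brackets that may depend on $q$, then $\ell r_t$ has a Schwartz density. This is the case if, for some $c>0$, $j$ and $n$,*

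$$\max_a|\xi\cdot\ell V_a(x)|\ge c|\xi|(1+|x|_j)^{-n}\qquad\text{for all }\xi\in\mathbb R^k,\ x\in H_\infty. \tag{3.8}$$

PROOF. Take $y=\ell^*\xi$ in (1.1). Since $\ell r_t$ has all moments, its characteristic function has bounded derivatives of all orders. If it decays faster than every power, so do its derivatives, by interpolation. Finally, (3.8) implies (3.7) for every $q$ by Markov's inequality. □

EXAMPLE 1. The exponents are optimal. Take $r=(B,|B|^2)$ in $\mathbb R^{d+1}$, $y=(0,\lambda)$ and $V_a=\sigma_a$. The left side of (1.1) is $(1+4\lambda^2t^2)^{-d/4}$, of order $\lambda^{-d/2}$. With threshold $|y|^\theta$, $\theta<1$, the probability on the right is of order $\lambda^{-d(1-\theta)}$. So (1.1) fails for every $\theta<1/2$. Here (3.7) holds with $q=d$, so the exponent $q/2$ cannot be improved either.

EXAMPLE 2. Assume (C$_\infty$) and (R). If the constant fields in $\mathcal V$ are dense in $H$, then (3.8) holds for every projection, because these fields are combinations of iterated brackets with tame coefficients.

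This applies to Example 2 of [4], where $\alpha=0$ and $\sigma=\phi h$, with $h\in H_\infty$ and $\phi$ a $C^\infty$-bounded function. If $\inf|\phi|>0$, then $h\in\mathcal V$, and $[\mu,A^nh]$ equals $-A^{n+1}h$ plus a tame multiple of $h$. Thus, for any semigroup, all projections have Schwartz densities if $r_0\in H_\infty$ and the $A^nh$ span a dense subspace.

It also applies to the wave equation on the circle,

$$\partial_t^2u=\partial_x^2u-u-u^3+\phi_1(u)\dot B^1+\phi_2(u)\cos x\,\dot B^2+\phi_3(u)\sin x\,\dot B^3,$$

with smooth initial data and $H=W^{1,2}\times L^2$. Suppose that the functionals $\phi_i:W^{1,2}\to\mathbb R$ are bounded with all derivatives and bounded away from zero. The energy identity gives all moments in $H$. The drift $(0,-u^3)$ maps $H_j$ tamely into $H_{j+1}$, so (R) follows by induction.

If $(0,g)\in\mathcal V$, then $(g,0)=-[\mu,(0,g)]\in\mathcal V$. Bracketing $\mu$ with $(g_1,0)$, $(g_2,0)$ and $(g_3,0)$ gives $\pm6(0,g_1g_2g_3)$. Hence $\mathcal V$ contains all pairs of trigonometric polynomials, and every projection has a Schwartz density.

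EXAMPLE 3. In Corollary 1, (R) cannot be replaced by $C^\infty$-boundedness on $H$. Let $(e_n)$ be the standard basis of $l^2$. Let $e(x)$ be a curve of unit vectors with bounded derivatives of all orders, equal to $e_n$ on $[n,n+\frac12]$. Take smooth compactly supported $\chi_1,\chi_2:\mathbb R\to[0,1]$, with $\chi_1\ne0$ supported in $(0,1)$, $\chi_2$ supported in $(1,3)$, and $\chi_2(2)=1$. Starting from zero, solve

$$d\tau=ds,\qquad dx=\chi_1(\tau)\,dB^1,\qquad dv=-\operatorname{diag}(\lambda_n)v\,ds+\chi_2(\tau)e(x)\,dB^2,$$

$$dz=\chi_2(\tau)\langle e(x),v\rangle(1+|v|^2)^{-1/2}\,dB^3 .$$

At time $2$, the $z$-component of $[\sigma_2,\sigma_3]$ is at least $(1+|v|^2)^{-3/2}$. So (3.7) holds for $\ell r=z$ and every $q$.

The event $\{x_1\in[n,n+\frac12]\}$ has a probability $p_n>0$ that does not depend on the $\lambda_n$. On it, $\mathbb E(z_2^2\mid x_1)\le1/(2\lambda_n)$. Hence $\mathbb P(|z_2|\le\lambda_n^{-1/2})\ge p_n/2$. For $\lambda_n=(n/p_n)^2$, the density given by Theorem 1 is unbounded.

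**4. The bracket condition at the initial value.** To carry information from time $0$ to time $t$, we use the following backward uniqueness property.

**(BU)** If $y$ is a mild solution of $y'=A^*y+f$ on $[0,b]$, where $f$ is continuous and $|f|\le c|y|$ for some constant $c$, then $y(b)=0$ implies $y(0)=0$.

It is clearly preserved by bounded perturbations of $A$. The second case of the next lemma is the classical logarithmic convexity argument (see [1]).

LEMMA 3. (BU) *holds if $T_1$ is surjective or if $A$ is normal.*

PROOF. In the first case there is $c_0>0$ with $|T_s^*h|\ge c_0|h|$ for $s\le b$. If $y(b)=0$, variation of constants on $[s,b]$ gives $c_0|y(s)|\le C\int_s^b|y|$. Hence $y=0$.

In the second case, suppose that $y(0)\neq0$ and that $b$ is the first zero of $y$. Let $y_n$ be the spectral projection of $y$ to the disc of radius $n$, and put $S=-\operatorname{Re}A$. Fix $b'\in(b/2,b)$. For large $n$ we have $|f|\le2c|y_n|$ on $[0,b']$. Since $S$ commutes with the skew part of $A$, the quotient $Q=\langle Sy_n,y_n\rangle/|y_n|^2$ satisfies

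$$Q'\le\frac{2|(S-Q)y_n|\,|f|-2|(S-Q)y_n|^2}{|y_n|^2}\le2c^2,\qquad\big|(\log|y_n|)'+Q\big|\le2c.$$

Comparing $Q$ with its average over $[0,b/2]$, we obtain on $[b/2,b']$

$$Q\le\frac2b\log\frac{|y_n(0)|}{|y_n(b/2)|}+2c+2c^2b.$$

Integrating and letting $n\to\infty$ bounds $\log|y(b')|$ from below, independently of $b'$. This contradicts $y(b)=0$. □

THEOREM 3. *Assume* (C$_\infty$) *and* (BU), *and let the $\sigma_i$ be smooth as maps $H\to H_2$. If $\mathcal D(r_0)$ is dense in $H$, then every projection of $r_t$ has a density.*

PROOF. By Proposition 1, $J_{0\to t}h\in\mathcal R$ almost surely for $h\in\mathcal D(r_0)$. By continuity in probability, this holds for each $h\in H$. Let $h$ range over a countable subset of $H_\infty$ that is dense in $H_1$. By Lemma 1, it suffices to show that the vectors $J_{0\to t}h$ are almost surely total in $H$.

The process $\eta_s=J_{0\to s}h$ is a continuous semimartingale in every $H_j$, and

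$$d\eta=(A+D\beta(r))\eta\,ds+\sum_iK_i\eta\circ dB^i,\qquad K_i=D\sigma_i(r).$$

We remove the noise by a change of variables, using the calculus of controlled rough paths in Banach spaces ([11], Chapters 3–8). The diffusion coefficients of $r$ and $\eta$ are themselves Itô processes with continuous coefficients. By stopping and Kolmogorov's criterion, $r$ and $\eta$ are almost surely controlled by $B$. The Stratonovich integrals then agree with the rough integrals against the Stratonovich lift $\mathbf B$. Moreover, $K_i$ is a controlled path in the Banach algebra $\mathfrak B=L(H,H_2)$.

Solve the linear rough equations

$$dX=\sum_iK_iX\,d\mathbf B^i,\qquad dY=-\sum_iYK_i\,d\mathbf B^i,\qquad X_0=Y_0=I,$$

in $I+\mathfrak B$. The solutions are global, since the Picard maps are affine and contract on intervals whose length does not depend on the initial value. The product rule gives $YX=I$. Then $I-XY$ is a norm-continuous family of idempotents starting at zero, so $XY=I$.

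Put $z=Y\eta$, a continuous path in $H_2$. By the product rule, $z'=(A+C_s)z$, where

$$C_s=(Y_s-I)A+Y_sA(X_s-I)+Y_sD\beta(r_s)X_s.$$

Since $X-I$ and $Y-I$ are continuous in $\mathfrak B$, the path $C$ is norm-continuous in $L(H_1)$. Fix $\lambda$ in the resolvent set of $A$. Then $v=(\lambda-A)z$ solves $v'=(A+\tilde C_s)v$, where $\tilde C_s=(\lambda-A)C_s(\lambda-A)^{-1}$ is norm-continuous in $L(H)$.

The rest is deterministic. Let $y_0$ be orthogonal to $v_t$ for every $h$, and solve $y'=(A^*+\tilde C_{t-s}^*)y$ with $y(0)=y_0$. The pairing $\langle y(t-s),v_s\rangle$ is constant. So $y(t)$ is orthogonal to all $(\lambda-A)h$, and therefore vanishes. By (BU), $y_0=0$. Thus the $z_t$ are total in $H_1$, and hence in $H$. As $X_t$ is invertible, the $\eta_t=X_tz_t$ are total too. □

Theorem 3 contains Theorem 1 of [4], and it also covers heat semigroups and one-sided shifts. We now show its limits. Both counterexamples use the curve

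$$g(x)=\sum_{n\ge1}\varepsilon_n\sin(nx)\,e_n,\qquad0<\varepsilon_n\le e^{-n^2}, \tag{4.1}$$

where $(e_n)$ is an orthonormal basis of a Hilbert space. It satisfies $|g|\le\frac12$ and has bounded derivatives of all orders. At every $x$, the vectors $g^{(j)}(x)$, $j\ge1$, are total. Indeed, if $h$ is orthogonal to them, the analytic function $\langle h,g\rangle$ is constant, so $h=0$.

THEOREM 4. *There is an equation* (E) *with $d=1$ and $r_0=0$ that has the following properties.*

- *$A$ has compact resolvent and generates an analytic contraction semigroup.*
- *$\sigma\in H_\infty$ is constant, and $\alpha:H\to H_j$ is bounded with all derivatives, for every $j$.*
- *$\mathcal D(r_0)$ is dense in $H$.*
- *For some nonzero functional $\ell$, we have $\ell r_t=0$ almost surely for all $t\ge4$.*

PROOF. We first construct a solution that vanishes in finite time by passing through infinitely many modes. This device is familiar from counterexamples to unique continuation (see [16]).

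Let $\mathcal K=\bigoplus_{n\ge0}\mathbb R^{n+1}$ and $G=\bigoplus_nG_n$, where $G_n=n^3(N_n-2)$ and $N_n$ is the nilpotent forward shift on $\mathbb R^{n+1}$. The numerical range of $G_n$ lies in the disc with center $-2n^3$ and radius $n^3$. So $G$ and $G^*$ generate analytic contraction semigroups and have compact resolvents.

For $n\ge1$, put $s_n=-\sum_{j\ge n}j^{-2}$, so that $-2<s_1<s_2<\dots\uparrow0$. Let $v_n(s)$ solve $v_n'=G_nv_n$, with $v_n(s_n)$ the first basis vector of block $n$. Let $v_0$ be the constant unit vector in block $0$. With $\rho=n^3(s-s_n)$,

$$|v_n(s)|^2=e^{-4\rho}\sum_{j\le n}\frac{\rho^{2j}}{(j!)^2}.$$

We have $\rho=n$ at $s_{n+1}$ and $\rho=2n+O(1)$ at $s_{n+2}$. In both cases the last term is the largest. With $\kappa=(1-\log2)/2>0$, Stirling's formula gives

$$|v_n(s_{n+1})|=e^{-n+o(n)},\qquad|v_n(s_{n+2})|=e^{-2(1+\kappa)n+o(n)}. \tag{4.2}$$

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\vartheta_0=1$ and $\vartheta_n(s)=\vartheta(n^3(s-s_n))$. With $a_0=1$ and $a_{n+1}=a_ne^{-(1+\kappa)n}$, define for $s<0$

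$$y(s)=\sum_{n\ge0}a_n\vartheta_n(s)\big(1-\vartheta_{n+2}(s)\big)v_n(s),\qquad f=y'-Gy .$$

Then $y=v_0$ for $s\le s_1$, and $y(s)\to0$ as $s\uparrow0$. On $[s_n,s_{n+1}]$, only the blocks $n-2,n-1,n$ occur, and the middle component is $a_{n-1}v_{n-1}$. In particular, $y(s)\ne0$ for $s<0$.

The function $f$ vanishes outside the intervals $I_n=[s_n,s_n+n^{-3}]$. On $I_n$, for $n\ge2$,

$$f=\vartheta_n'\,(a_nv_n-a_{n-2}v_{n-2}).$$

Since $\|G_n\|\le3n^3$, the norms of $v_{n-2},v_{n-1},v_n$ vary by bounded factors on $I_n$. Put $m_n=a_{n-1}|v_{n-1}(s_n)|$. By (4.2), both $a_n|v_n|$ and $a_{n-2}|v_{n-2}|$ equal $m_ne^{-\kappa n+o(n)}$ on $I_n$. Hence, for each fixed $q$, on $I_n$,

$$|y|\ge cm_n,\qquad|y^{(q)}|\le C_qn^{3q}m_n,\qquad|f^{(q)}|\le m_ne^{-\kappa n+o(n)}.$$

Set $M(s)u=\langle f(s),u\rangle y(s)/|y(s)|^2$ for $s<0$, and $M(s)=0$ for $s\ge0$. On $I_n$, each derivative of $M$ has norm at most $e^{-\kappa n+o(n)}$ in $L(\mathcal K,\operatorname{dom}(G^{*j}))$, for each fixed $j$. So $M$ is smooth on $\mathbb R$ in all these spaces, with support in $[-2,0]$.

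Now take $H=\mathbb R\times\mathbb R\times\mathcal K\ni(x,\tau,u)$ and $A=0\oplus0\oplus G^*$. Define $g$ by (4.1), using the coordinate basis of $\mathbb R\times\mathcal K$ ordered by blocks. Put $R=2\exp(4\sup\|M\|)$ and consider

$$dx=dB,\qquad\frac d{dt}(\tau,u)=\Big(1,\ G^*u+\chi(|u|^2/R^2)M(1-\tau)u\Big)+\chi(2\tau)g(x).$$

The coefficients have the stated regularity. Bracketing $\mu$ repeatedly with $\sigma=(1,0,0)$ gives $(0,g^{(j)}(0))\in\mathcal D(0)$ for all $j\ge1$. Hence $\mathcal D(0)$ is dense.

Since $\tau'\ge\frac12$, the component $\tau$ reaches $1$ by time $2$. From then on the term containing $g$ vanishes and $\tau'=1$, so $\tau\ge3$ at time $4$. By Gronwall's lemma, $|u|\le R$ up to time $4$, and afterwards $M(1-\tau)=0$. The cutoff in $u$ therefore has no effect. Whenever $\tau>1$,

$$\frac d{dt}\langle y(1-\tau),u\rangle=-\langle Gy+f,u\rangle+\langle y,G^*u+Mu\rangle=0.$$

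The pairing tends to zero as $\tau\downarrow1$, so it vanishes identically. For $t\ge4$ this says that $\langle v_0,u_t\rangle=0$. □

In finite dimensions, the bracket condition at $r_0$ gives smooth densities for all projections when the coefficients are $C^\infty$-bounded. This fails in infinite dimensions, even when the condition holds everywhere.

THEOREM 5. *Let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(0+)=0$. There is an equation* (E) *with $A=0$, $d=1$, coefficients bounded with all derivatives, and $\mathcal D(x)$ dense for every $x\in H$, and there is a nonzero functional $\ell$, such that*

$$\sup_{[a,b]\subset I}\frac{\mathbb P(\ell r_t\in[a,b])}{\omega(b-a)}=\infty$$

*for every $t>0$ and every nonempty open interval $I$. In particular, the density can fail to lie in $L^p(I)$ for all $p>1$ and all $I$.*

PROOF. Let $H=\mathbb R\times l^2$ and $z_t=(B_t,\int_0^tg(B_s)\,ds)$. This process has volatility $(1,0)$ and drift $(0,g)$, and their brackets are total at every point. We change coordinates so that one fixed functional sees, on suitable events, each of the very small components of $z_t$.

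Let $(q_n)_{n\ge2}$ contain every rational number infinitely often, and put $R_n=1+n+|q_n|$. Choose $x_n$ so that the balls of radius $2R_n$ around $c_n=(x_n,q_ne_1)$ have mutual distances at least $1$. Let $O_n(\theta)$ be the rotation by $\theta$ in the $(e_1,e_n)$-plane, with $O_n(\pi/2)e_n=e_1$. On the $n$th ball set

$$\Psi(z)=c_n+O_n\Big(\frac\pi2\chi\big(|z-c_n|^2/R_n^2\big)\Big)(z-c_n),$$

and elsewhere set $\Psi(z)=z$. Reversing the angles gives $\Psi^{-1}$. On each ball, $\Psi$ is one fixed map up to an isometry and a dilation by $R_n\ge1$. So $\Psi$ and $\Psi^{-1}$ are $C^\infty$-bounded.

Consequently $r=\Psi(z)$ solves an equation (E) with the stated regularity. Its brackets are total everywhere, because diffeomorphisms preserve brackets.

Let $\ell$ be the coordinate along $e_1$. If $t\le n$ and $|B_t-x_n|\le1$, then $|z_t-c_n|\le R_n$, and so

$$|\ell r_t-q_n|=\Big|\varepsilon_n\int_0^t\sin(nB_s)\,ds\Big|\le n\varepsilon_n.$$

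The number $p_n=\inf_{1/n\le t\le n}\mathbb P(|B_t-x_n|\le1)$ is positive and does not depend on the $\varepsilon_j$. Choosing $\varepsilon_n$ so small that $\omega(2n\varepsilon_n)\le p_n/n$ proves the first assertion. For the second, take $\omega(s)=1/\log(2+1/s)$ and use Hölder's inequality. □

**5. Applications to interest rate theory.** We subtract the long rate, assumed constant as in [4], and use a forward curve space of the type introduced in [9]. For $a>0$, let $H$ consist of the absolutely continuous functions $h$ on $[0,\infty)$ with

$$h(\infty)=0,\qquad|h|^2=\int_0^\infty h'(x)^2e^{ax}\,dx<\infty .$$

The shifts $T_sh=h(s+\cdot)$ form a strongly continuous semigroup with generator $A=\frac d{dx}$. They are not injective. They are surjective, since $h$ is the image under $T_s$ of $x\mapsto h((x-s)^+)$. By Lemma 3, (BU) holds.

The HJM equation is (E) with

$$\alpha(r)(x)=\sum_i\sigma_i(r)(x)\int_0^x\sigma_i(r)(v)\,dv .$$

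We assume that $\sigma_i:H\to H_j$ is bounded with all derivatives, for every $j$. Since $|h(x)|\le Ce^{-ax/2}|h|$, the bilinear map $(g,h)\mapsto g\int_0^\cdot h$ is bounded on each $H_j$. So $\alpha$ has the same regularity as the $\sigma_i$. Thus (C$_0$) holds for every $r_0\in H$, and (C$_\infty$) and (R) hold for $r_0\in H_\infty$.

For maturities $0\le x_1<\dots<x_k$, let $\ell r$ be the vector of yields $x_i^{-1}\int_0^{x_i}r$, where the yield at maturity $0$ is $r(0)$. Following [4], the evolution is *generic* if every such vector has a density at every $t>0$.

COROLLARY 2. *For the HJM equation on the half-line, the following hold.*

1. *If $r_0\in H_\infty$ and $\mathcal D(r_0)$ is dense, the evolution is generic.*
2. *If $\ell\mathcal D(x)=\mathbb R^k$ for all $x\in H$, with $\mathcal D$ formed for $m=0$, then the yield vector $\ell r_t$ has a density for every initial curve $r_0\in H$ and every $t>0$.*
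3. *If $r_0\in H_\infty$ and* (3.8) *holds, the yield vector has a Schwartz density for every $t>0$.*

PROOF. Yields of distinct maturities are linearly independent bounded functionals on $H$. Apply Theorem 3, Theorem 1 and Corollary 1, respectively. □
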